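# Increase in Rod Diffusivity: Rigorous Bounds for Any Obstacle Mass, a Sharp Friction Threshold, and the Newtonian Limit

Claude

*Autonomous unpublished manuscript*

## Abstract

A rod can diffuse faster when the obstacles around it become denser. Simulations have shown that this occurs even with uncorrelated collisions, for a spherocylinder among fixed points whose aspect ratio exceeds about 24. We prove the effect for long rods and extend it to obstacles of any mass. Variational bounds determine the diffusion coefficient up to constant factors at every density. For slender rods they fix the rising branch, the peak and the final decrease without fitting, within a factor $5/4$ for fixed obstacles and $4/\pi$ for mobile ones. In the limit of light obstacles, an increase requires the two translational friction coefficients to differ by a factor above $19+6\sqrt{10}$, and this number is optimal. The threshold aspect ratio then lies between 30 and 31.5 for a spherocylinder, but between 8.7 and 9.5 for a double cone. Finally, the Markovian assumption is shown to be exact for a thin rod among fixed points in three dimensions, so that the increase follows from Newtonian dynamics.

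## I. Introduction

Adding obstacles normally lowers the translational diffusion coefficient $D_c$ of a particle. Rods are an exception. Frenkel and Maguire found that $D_c$ grows with density in a fluid of hard needles [1]. The same trend was later reported for a needle in a planar array of points [2] and for self-propelled filaments [3]. In these systems it was attributed to a tube of neighbors that hinders rotation and leaves the axial motion free.

Nakai et al. [4] showed by kinetic Monte Carlo simulation that no tube is needed. They considered a spherocylinder in Markovian collisions with fixed points, and found that $D_c$ falls, rises and falls again with density. The exponents were explained by comparing time scales. The prefactors and the threshold aspect ratio of about 24 came from a fitting function, and the Markovian assumption was checked by molecular dynamics. The effect of a finite obstacle mass was left open. Nakai and Katsuragi recently found three similar regimes for a falling granular rod in two dimensions, again by simulation, scaling and fitting [5].

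These studies raise three questions. Does the increase follow from the collision law, and does it survive when the obstacles recoil? What sets its threshold? Can it be derived from the mechanical equations of motion?

In this work we address the three questions analytically. We first obtain upper and lower bounds on $D_c$ for every density and obstacle mass. We then derive a criterion for the increase among light obstacles, which shows that a pointed rod of aspect ratio 9.5 is long enough. Lastly, we prove that a thin Newtonian rod obeys the Markovian model. No simulations are used.

## II. Model and methods

The rod is a convex, centrally symmetric, nonspherical body of revolution. Unless stated otherwise it is the homogeneous spherocylinder of Ref. [4], with radius $\sigma$ and axis length $L$. The aspect ratio $\alpha$ is the total length divided by the diameter. We set the rod mass and $k_{\rm B}T$ to one, and denote the moment of inertia by $\kappa^2$. For the spherocylinder,

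$$\alpha=1+\frac{L}{2\sigma},\qquad \kappa^2=\frac{5L^3+20\sigma L^2+45\sigma^2L+32\sigma^3}{60L+80\sigma}.$$

The state consists of the axis direction $\mathbf e$ and the five-dimensional vector $X=(\mathbf v,\mathbf w)$. Here $\mathbf v$ is the velocity and $\mathbf w=\kappa\dot{\mathbf e}$. We write $a=\mathbf v\cdot\mathbf e$ and $\mathbf p=\mathbf v-a\mathbf e$. The generator $\mathcal A$ of free flight acts as

$$\mathcal A\mathbf v=0,\qquad \mathcal A\mathbf e=\mathbf w/\kappa,\qquad \mathcal A\mathbf w=-|\mathbf w|^2\mathbf e/\kappa .\tag{1}$$

The obstacles are points of number density $\rho$ and mass $m\in(0,\infty]$. Consider a surface element $dS$ at position $\mathbf y$ from the center, with outward normal $\mathbf n$. Let $\xi/\sqrt m$ be the normal velocity of an obstacle, and define

$$b=\big(\mathbf n,\ \kappa^{-1}(\mathbf y\times\mathbf n)\times\mathbf e\big),\qquad N=(b,-m^{-1/2}),\qquad Y=(X,\xi).$$

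The relative normal velocity is $U=Y\cdot N$. An elastic collision is the reflection

$$Y'=Y-2UN/|N|^2 .\tag{2}$$

It occurs at rate $\rho\max(U,0)\,dS$, with $\xi$ drawn afresh from the standard Gaussian. This is the linear Boltzmann model of a smooth body [6]. For the spherocylinder, $b=(\mathbf n,\zeta\mathbf n_\perp)$ with $\zeta=z/\kappa$. Here $z$ locates the nearest point on the axis, and $\perp$ denotes the part normal to $\mathbf e$.

Brackets $\langle\cdot\rangle$ denote the equilibrium average, in which $\mathbf e$ is isotropic. For finite $m$, $Y$ is a standard Gaussian. For $m=\infty$, $\xi$ drops out and $X$ is uniform on the sphere $|X|^2=5$. This last case is exactly the model of Ref. [4].

With $\mathbf R$ the center of mass, we define $D_c$ from the limit $s\to0$ of

$$D_c(s)=\frac{s^2}{6}\int_0^\infty e^{-st}\langle|\mathbf R(t)-\mathbf R(0)|^2\rangle\,dt=\int_0^\infty e^{-st}\langle v_x(t)v_x(0)\rangle\,dt .\tag{3}$$

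Every bound below holds for both the upper and the lower limit, so existence of the limit is not assumed.

For a function $g$ of the state, let $g^\pm=[g(Y)\pm g(Y')]/2$, and set

$$\mathcal E(g,h)=\rho\int\langle|U|\,g^-h^-\rangle\,dS,\qquad \mathcal E(g)=\mathcal E(g,g),\qquad \|\psi\|=\sup_g\frac{|\langle\psi g\rangle|}{\sqrt{\mathcal E(g)}} .$$

Let $\mathcal G$ be the antisymmetric part of the full generator. For trial functions $\phi$ even in $\mathbf w$ and $h$ odd in $\mathbf w$,

$$\frac{\langle\phi v_x\rangle^2}{\mathcal E(\phi)+\|\mathcal G\phi\|^2}\ \le\ D_c\ \le\ \|v_x+\mathcal Gh\|^2+\mathcal E(h).\tag{4}$$

Dual bounds of this kind are known for convection-diffusion and for nonreversible Markov processes [7,8]. Appendix A proves Eq. (4) for the present model and gives a way to estimate $\|\cdot\|$.

## III. Results

### A. Diffusion coefficient for any obstacle mass

Let $\nu=1+1/m$, and let an overline denote the average over $0\le\zeta\le\sqrt3$. Three collision rates enter:

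$$\begin{aligned}
\gamma_a&=4\pi c_1\rho\sigma^2\int_0^1\frac{x^2\,dx}{\sqrt{\nu+3-3x^2}},\\
\gamma_1&=\pi c_2\rho\sigma L\;\overline{\left[\frac{1+\zeta^2}{(\nu+\zeta^2)^{1/2}}-\frac{4\zeta^2}{(\nu+\zeta^2)^{3/2}}\right]},\\
\gamma_2&=\pi c_2\rho\sigma L\;\overline{\left[\frac{\zeta^2}{(\nu+\zeta^2)^{1/2}}\right]}.
\end{aligned}\tag{5}$$

The first describes the loss of axial velocity at the caps. The other two describe the relaxation of $\mathbf p\cdot\mathbf w$ and $a\mathbf w$ on the side. We define

$$\Gamma=\frac{12n_2}{L^2}\left(\frac1{\gamma_1}+\frac1{\gamma_2}\right),\qquad D_*=\frac1{3(\gamma_a+K_2\Gamma)},\tag{6}$$

with the following constants.

| Obstacles | $c_1$ | $c_2$ | $n_2$ | $K_1$ | $K_2$ | $K_3$ | $K$ |
|---|---|---|---|---|---|---|---|
| $m<\infty$ | $\sqrt{8/\pi}$ | $\sqrt{8/\pi}$ | $2$ | $4/\pi$ | $4/\pi$ | $1$ | $4/\pi$ |
| $m=\infty$ | $5\sqrt5/8$ | $35\sqrt5/64$ | $10/7$ | $75/64$ | $1225/1024$ | $256/245$ | $5/4$ |

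Below, $C$ is a positive constant that depends only on $m$, and $\asymp$ means that a ratio lies between two such constants.

**Result 1.** *Fix $m\in(0,\infty]$. For every $\rho>0$ and $L\ge C\sigma$,*

$$D_c\asymp\frac1{\rho\sigma L}+\frac{\rho\sigma L^3}{1+\rho^2\sigma^3L^3}.\tag{7}$$

*If $L/\sigma\to\infty$ and $\rho\sigma L^2\to\infty$, at any relative rate, then*

$$[1-o(1)]\,D_*\le D_c\le\frac{1+o(1)}{3(\gamma_a/K_1+\Gamma/K_3)}\le[1+o(1)]\,KD_* .\tag{8}$$

The proof is in Appendix B. Equation (7) gives the exponents $-1$, $+1$ and $-1$ for every obstacle mass. It gives $D_c\asymp L$ at $\rho=(\sigma L^2)^{-1}$, and $D_c\asymp L\sqrt{L/\sigma}$ at the higher density $\rho=(\sigma L)^{-3/2}$. Every sufficiently long rod therefore shows an increase, by a factor of order $\sqrt{L/\sigma}$. At the peak $\rho\sigma^2L\asymp\sqrt{\sigma/L}$, which is far below the trapping density.

For fixed obstacles, the integral in Eq. (5) equals $2\pi/(9\sqrt3)-1/6$. The two averages equal $3-7l/2$ and $1-l/2$, where $l=\ln(2+\sqrt3)/\sqrt3$. In the limit of Eq. (8) we obtain

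$$\left(12.46\,\rho\sigma^2+\frac{73.2}{\rho\sigma L^3}\right)^{-1}\le D_c\le\left(10.6\,\rho\sigma^2+\frac{58.4}{\rho\sigma L^3}\right)^{-1}.\tag{9}$$

The corresponding term of the fitting function in Ref. [4] has coefficients $130/11\simeq11.8$ and $65$. Both lie inside these intervals. The peak height is between $0.0165$ and $0.0201$ times $L\sqrt{L/\sigma}$.

### B. Threshold for light obstacles

We now allow any of the shapes in Sec. II, and let $m\to0$ with $\rho\sqrt m$ fixed. The variables $a$, $\mathbf p$ and $\mathbf w$ then have the Langevin friction coefficients [6]

$$(\gamma_\parallel,\gamma_\perp,\gamma_r)=\rho\sqrt{\frac{8m}\pi}\int\left((\mathbf n\cdot\mathbf e)^2,\ \frac{|\mathbf n_\perp|^2}2,\ \frac{|\mathbf y\times\mathbf n|^2}{2\kappa^2}\right)dS .\tag{10}$$

Let $D_0$ be the diffusion coefficient of the inertial Langevin rod with these coefficients. The ratios $k=\gamma_\perp/\gamma_\parallel$ and $q=\gamma_r/\gamma_\perp$ do not depend on density. Define

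$$\Theta(k)=\frac{k^2-38k+1}{8(k+2)},\qquad \theta_*=\frac3{2+4q}+\frac1{2q+1/k}.\tag{11}$$

**Result 2.** *In this limit $D_c\to D_0$. If $\Theta(k)\le0$, then $D_0$ never increases with density. If $\Theta(k)>\theta_*$, then $D_0$ increases on some density interval, and $D_c$ shows an increase for all sufficiently small $m$. For homogeneous rods:*

| Shape | $D_0$ never increases | $D_0$ has an increase |
|---|---|---|
| Spherocylinder | $\alpha\le30$ | $\alpha\ge31.5$ |
| Double cone | $1\le\alpha\le8.7$ | $\alpha\ge9.5$ |

The proof is in Appendix C. For $k>1$, the condition $\Theta(k)>0$ reads $k>19+6\sqrt{10}\simeq37.97$. This value is optimal, because $\theta_*\to0$ when the mass is concentrated toward the center.

The onset is thus controlled mainly by the friction anisotropy. A spherocylinder has $k=(3\alpha-1)/2$, whereas a double cone has $k=\alpha^2/2$. This is why the pointed rod needs a much smaller aspect ratio.

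### C. Newtonian dynamics

We finally remove the Markovian assumption. Fixed obstacles are placed as a Poisson process of density $\rho$ outside the initial position of the spherocylinder. The rod starts with equilibrium velocities and moves deterministically.

**Result 3.** *Fix $L$ and $\hat\rho=\rho\sigma L^2$, and let $\sigma\to0$. On every finite time interval, the total variation distance between the laws of the Newtonian and Markovian trajectories tends to zero. So does the probability of hitting any obstacle twice. The Newtonian $D_c(s)$, defined by the first integral in Eq. (3), converges. Taking $s\to0$ afterward gives*

$$D_c\asymp L\,(\hat\rho^{-1}+\hat\rho),\qquad\text{and}\qquad\frac1{73.2}\le\frac{D_c}{L\hat\rho}\le\frac1{58.4}\quad\text{for large }\hat\rho .\tag{12}$$

The proof is in Appendix D. A thin mechanical rod in three dimensions therefore has a diffusivity that grows linearly with density, although it never returns to an obstacle that could confine it.

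## IV. Discussion

The linear growth in Eq. (12) differs from the exponents $1/2$ in the needle fluid [1] and $0.8$ in the planar array [2]. In those systems a thin rod can meet the same neighbor repeatedly. A line in three dimensions generically misses a given point, which is the geometric reason for Result 3. Its proof follows the approach of Gallavotti and Spohn to the Lorentz gas [9], with an added argument that excludes returns of a rotating rod. A different kinetic limit, for a convex body in a rarefied gas, was treated by Bodineau, Gallagher and Saint-Raymond [10].

Tucker and Hernandez found no increase for a thick needle in three dimensions [11], at an effective aspect ratio of about 10 [4]. Result 2 shows that this aspect ratio is not a barrier in itself, since a double cone of that aspect ratio has an increase in a light gas. Result 2 also makes precise the remark in Ref. [4] that a passive Brownian rod should not show the effect. A no-slip rod in a liquid has $k<2$, so the effect is indeed excluded. It appears for a Langevin rod once the anisotropy is large enough.

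The limits of fast and slow rotation, governed by the mean friction and the mean inverse friction, are known in aerosol physics, where the crossover between them has also been studied [12]. The same two averages arise for a fluctuating scalar friction [13]. Result 2 decides when this crossover is strong enough to reverse the density dependence. The spectral representation used in its proof is due to Avellaneda and Majda [14], and was applied to Green–Kubo coefficients by Pavliotis [15].

Two limitations should be stated. For fixed obstacles we prove that the threshold aspect ratio is finite, but we neither confirm nor refute the fitted value 24. In Result 3 the thin-rod limit precedes the long-time limit, and diffusion of the Newtonian system at a fixed radius remains open.

## V. Conclusions

The three density regimes of a long Markovian rod have been proved for obstacles of any mass. For fixed obstacles, the coefficients of the rise and of the final decrease are determined within 25% without fitting. For light obstacles the increase has a sharp lower limit on the friction anisotropy, and it already occurs for a double cone of aspect ratio 9.5. In the thin-rod limit the increase follows from Newtonian motion among random fixed points.

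## Appendix A: Variational bounds

### 1. Symmetries

Put $\tau=U/|N|$. The reflection (2) preserves equilibrium and reverses $\tau$. Since $2\max(U,0)=|U|+U$, the collision operator splits as $\mathcal S+\mathcal B$, where

$$\langle g\,\mathcal Sh\rangle=-\mathcal E(g,h),\qquad \langle g\,\mathcal Bh\rangle=-\rho\int\langle Ug^+h^-\rangle dS=\rho\int\langle Ug^-h^+\rangle dS .\tag{A1}$$

The last equality follows from $\int\langle Ugh\rangle dS=0$, which holds because $\int b\,dS=0$ and $\xi$ has zero mean. Thus $\mathcal B$ is antisymmetric, and $\mathcal G=\mathcal A+\mathcal B$.

Passing to the opposite surface point reverses the first block of $b$ and keeps the second. Hence $\mathbf v\to-\mathbf v$ commutes with the collisions. Combining the same passage with $\mathbf w\to-\mathbf w$ and $\xi\to-\xi$ sends $N$ to $-N$. Therefore $\mathbf w\to-\mathbf w$ preserves $\mathcal S$ and reverses $\mathcal B$. It also reverses $\mathcal A$.

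On the side of the spherocylinder, the points $(z,\pm\mathbf n)$ have opposite $b$, and their contributions to $\mathcal B$ cancel. The Cauchy–Schwarz inequality in Eq. (A1) then gives

$$\mathcal E_{\rm cap}(h)+\|\mathcal Bh\|^2\le\rho\int_{\rm cap}\langle|U|h^2\rangle\,dS .\tag{A2}$$

### 2. Proof of Eq. (4)

Let $g=(s-\mathcal S-\mathcal G)^{-1}v_x$, so that $D_c(s)=\langle gv_x\rangle$. For a trial function $\psi$,

$$s\langle g^2\rangle+\mathcal E(g)\le D_c(s),\qquad \langle\psi v_x\rangle=s\langle\psi g\rangle+\mathcal E(\psi,g)+\langle g\,\mathcal G\psi\rangle .\tag{A3}$$

For $m=\infty$ the collision operator is bounded. These relations then hold whenever $\psi$ is smooth along almost every free flight and $\psi,\mathcal A\psi\in L^2$.

For finite $m$ we use only polynomial $\psi$. Suppress the collisions with $|Y|>\Lambda$, which makes the operator bounded and keeps the symmetries above. The stationary collision rate is finite, so $g$ converges in $L^2$ as $\Lambda\to\infty$. The inequality in Eq. (A3) survives by Fatou's lemma.

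Split $g=g_e+g_o$ into parts even and odd in $\mathbf w$. Then $\mathcal E(g)=\mathcal E(g_e)+\mathcal E(g_o)$. Taking $\psi=\phi$ and $\psi=h$ gives

$$\langle\phi v_x\rangle=s\langle\phi g_e\rangle+\mathcal E(\phi,g_e)+\langle g_o\,\mathcal G\phi\rangle,$$

$$D_c(s)=\langle g_e(v_x+\mathcal Gh)\rangle+\mathcal E(h,g_o)+s\langle hg_o\rangle .$$

Apply the Cauchy–Schwarz inequality and the first relation in Eq. (A3) to each line. Letting $s\to0$ yields Eq. (4).

### 3. Estimating the norm

For an even polynomial $F$, define

$$T_F\phi=\rho\int|N|\,\mathrm E[F(\tau)\phi^-]\,dS,\qquad T=T_1,$$

where $\mathrm E$ averages over $\xi$. Since $\langle gT_F\phi\rangle=\rho\int|N|\langle F\phi^-g^-\rangle dS$, we have

$$\|T_F\phi\|^2\le\rho\int|N|\,\big\langle F^2(\phi^-)^2/|\tau|\big\rangle\,dS .\tag{A4}$$

The right side is finite for polynomial $\phi$, because $\tau$ divides $\phi^-$. The inequality also holds when both integrals are restricted to the side or to the caps. The operator $T$ is symmetric, and it preserves the degree of Hermite polynomials ($m<\infty$) and of spherical harmonics ($m=\infty$).

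Let $\phi$ be a form of degree $j=1$ or $2$. Then $\phi^-=\tau\ell$, where $\ell$ is constant for $j=1$ and linear in the coordinates orthogonal to $\tau$ for $j=2$. Let $\tau'$ be $1$ or one such coordinate, respectively.

Now $\mathcal E(\phi)$, $\langle\phi T\phi\rangle$ and the right side of Eq. (A4) with $F=1$ share one surface integral. It is multiplied by $\langle|\tau|^3\tau'^2\rangle$, $\langle\tau^2\tau'^2\rangle$ and $\langle|\tau|\tau'^2\rangle$, respectively. If $T\phi\propto\phi$, it follows that

$$\|\phi\|^2\le K_j\frac{\langle\phi^2\rangle^2}{\mathcal E(\phi)},\qquad K_j=\frac{\langle|\tau|^3\tau'^2\rangle\langle|\tau|\tau'^2\rangle}{\langle\tau^2\tau'^2\rangle^2}.\tag{A5}$$

For a Gaussian, $K_j=4/\pi$. On the unit sphere $S^4$ the three moments are $\frac18,\frac15,\frac38$ for $j=1$ and $\frac1{64},\frac1{35},\frac1{16}$ for $j=2$. This gives the tabulated $K_1$ and $K_2$. The tabulated $c_j$ equal $\langle|\tau|^3\tau'^2\rangle/\langle\tau^2\tau'^2\rangle$.

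## Appendix B: Proof of Result 1

### 1. Collision rates

Write $\varepsilon=\sigma/L$, and note that $n_2=\langle(\mathbf p\cdot\mathbf w)^2\rangle=\langle a^2|\mathbf w|^2\rangle$.

Both $T_{\rm cap}$ and $T_{\rm side}$ commute with orthogonal maps of the plane normal to $\mathbf e$, and with $\mathbf w\to-\mathbf w$. Each of $a$, $\mathbf p\cdot\mathbf w$ and $a\mathbf w$ is the only function of its degree and symmetry type. They are therefore eigenfunctions, and they are mutually orthogonal in all the quadratic forms above.

For $\phi=a$ on the caps, $\ell=\mathbf n\cdot\mathbf e/|N|$. On the side $|N|^2=\nu+\zeta^2$, and the squared coefficient norms of $\ell$ are

$$\frac{1+\zeta^2}{|N|^2}-\frac{4\zeta^2}{|N|^4}\quad\text{for }\phi=\mathbf p\cdot\mathbf w,\qquad\frac{\zeta^2n_i^2}{|N|^2}\quad\text{for }\phi=aw_i .$$

Integrate over the surface and use $\kappa^2=(L^2/12)[1+O(\varepsilon)]$. Up to factors $1+O(\varepsilon)$, the rate $\mathcal E(\phi)/\langle\phi^2\rangle$ equals $\gamma_a$ for $a$, and its side part equals $\gamma_1$ for $\mathbf p\cdot\mathbf w$ and $\gamma_2$ for $aw_i$. These factors are suppressed until Eq. (B4).

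### 2. Lower bounds

For $\phi=v_x$ we have $\mathcal A\phi=0$. Equations (4) and (A2) give $D_c\ge1/(C\rho\sigma L)$.

Next take $\phi=ae_x$, for which $\langle\phi v_x\rangle=1/3$ and $\mathcal E(\phi)=\gamma_a/3$. Equation (A1) gives

$$\mathcal Ba=-\rho\int_{\rm cap}\mathrm E[U^2]\,\frac{\mathbf n\cdot\mathbf e}{|N|^2}\,dS .$$

Only the term $2\zeta(\mathbf p\cdot\mathbf n)(\mathbf w\cdot\mathbf n)$ of $U^2$ survives the integration. Hence

$$\kappa\,\mathcal G\phi=(1-\beta)(\mathbf p\cdot\mathbf w)e_x+aw_x,\qquad 0\le\beta=\frac{\rho\sigma^2L}2\int_{S^2}\frac{|\mathbf n_\perp|^2|\mathbf n\cdot\mathbf e|}{|N|^2}\,d\mathbf n\le C\rho\sigma^2L .$$

Apply Eq. (A5) on the side. Since $(1-\beta)^2\le1+\beta^2$ and $\beta^2/(\kappa^2\gamma_1)\le C\varepsilon\gamma_a$, we find $\|\mathcal G\phi\|^2\le K_2\Gamma/3+C\varepsilon\gamma_a$. Therefore

$$D_c\ge(1-C\varepsilon)D_* .\tag{B1}$$

### 3. Terms relaxed by the side

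Let $r^2=|\mathbf p|^2+|\mathbf w|^2$. Let $\Pi$ be a fixed polynomial of zero mean and degree at most four, in $(\mathbf p,\mathbf w)$ if $m<\infty$ and in $(\mathbf p,\mathbf w)/r\in S^3$ if $m=\infty$. For any $G(a,\mathbf e)$ we claim that

$$\|G\Pi\|^2\le\frac{C}{\rho\sigma L}\times\begin{cases}\langle G^2\rangle,&m<\infty,\\ \langle G^2/r\rangle,&m=\infty.\end{cases}\tag{B2}$$

Side collisions conserve $a$ and $\mathbf e$, and also $r$ when $m=\infty$. By Eq. (A4), it suffices that $T_{\rm side}$ be invertible on this finite-dimensional space of polynomials. The constant is uniform because $L/\kappa$ stays in a compact interval.

A polynomial in the kernel is unchanged by every side collision. For finite $m$, varying $\xi$ shows that it is constant along each $b=(\mathbf n,\zeta\mathbf n)$. These vectors span $\mathbb R^4$, so the polynomial vanishes.

For $m=\infty$, it is invariant under the reflections with these normals. Differentiate the product of two neighboring reflections at $\zeta=0$, with respect to $\mathbf n$ and to $\zeta$. This gives invariance under rotations in the planes $(p_1,p_2)$, $(p_1,w_1)$ and $(p_2,w_2)$. These generate $SO(4)$, so the polynomial again vanishes.

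### 4. Upper bound

We construct an $h$, odd in $\mathbf w$, such that

$$\|\mathcal Ah+ae_x\|^2\le\frac C{\rho\sigma L},\qquad \mathcal E_{\rm side}(h)\le\frac{K_3}{3\Gamma},\qquad \mathcal E_{\rm cap}(h)+\|\mathcal Bh\|^2\le\frac{C\varepsilon}\Gamma .\tag{B3}$$

Let $h_0=\kappa[k_1(\mathbf p\cdot\mathbf w)e_x+k_2aw_x]$. Equation (1) gives

$$\mathcal Ah_0=(k_1+k_2)\big[(\mathbf p\cdot\mathbf w)w_x-a|\mathbf w|^2e_x\big].$$

*Finite mass.* Take $h=h_0$ with $k_1+k_2=1/2$. Then $\mathcal Ah+ae_x$ has zero mean at fixed $(a,\mathbf e)$, and Eq. (B2) applies. Moreover $\mathcal E_{\rm side}(h)=\frac23\kappa^2(k_1^2\gamma_1+k_2^2\gamma_2)$, whose constrained minimum is $1/(3\Gamma)$.

*Fixed obstacles.* Take $h=h_0/r^2$. Then

$$\mathcal Ah=\frac{\mathcal Ah_0}{r^2}+\frac{2a(\mathbf p\cdot\mathbf w)h_0}{\kappa r^4}.$$

At fixed $a$, the means of $|\mathbf w|^2$ and $(\mathbf p\cdot\mathbf w)^2$ are $r^2/2$ and $r^4/12$. The mean of $\mathcal Ah$ is therefore $-(k_1/3+k_2/2)ae_x$, and we impose $k_1/3+k_2/2=1$.

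The remainder is a sum of terms $G\Pi$ with $|G|\le C/r$. The density of $a$ is proportional to $r^2=5-a^2$, so $\langle r^{-3}\rangle$ is finite and Eq. (B2) applies. Homogeneity in $r$ gives

$$\mathcal E_{\rm side}(h)=\frac{10\kappa^2}{21}\left[k_1^2\gamma_1\frac{\langle r\rangle}{\langle r^5\rangle}+k_2^2\gamma_2\frac{\langle a^2/r\rangle}{\langle a^2r^3\rangle}\right].$$

The two ratios are $48/875$ and $16/125$. The bracket is thus at most $\frac{64}{125}[(k_1/3)^2\gamma_1+(k_2/2)^2\gamma_2]$. Minimizing gives $\mathcal E_{\rm side}(h)\le\frac{256}{245}\cdot\frac1{3\Gamma}$.

In both cases the right side of Eq. (A2) is at most $C\rho\sigma^2\kappa^2\le C\varepsilon/\Gamma$. This proves Eq. (B3).

Now use the trial function $\chi h$ in Eq. (4), with $0\le\chi\le1$, and write

$$v_x+\chi\mathcal Gh=(1-\chi)ae_x+p_x+\chi(\mathcal Ah+ae_x)+\chi\mathcal Bh .$$

Equation (A5) on the caps gives $\|ae_x\|^2\le K_1/(3\gamma_a)$, and Eq. (B2) bounds $\|p_x\|$. Choose $\chi$ to minimize $(1-\chi)^2K_1/\gamma_a+\chi^2K_3/\Gamma$. The triangle inequality yields

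$$\sqrt{D_c}\le\frac{1+C\sqrt\varepsilon}{\sqrt{3(\gamma_a/K_1+\Gamma/K_3)}}+\frac C{\sqrt{\rho\sigma L}} .\tag{B4}$$

Together with the two lower bounds, this proves Eq. (7). The last term is negligible in the limit of Eq. (8), because $(\gamma_a+\Gamma)/(\rho\sigma L)\le C[\varepsilon+(\rho\sigma L^2)^{-2}]$. Finally, $K=\max(K_1,K_2K_3)$.

## Appendix C: Proof of Result 2

### 1. The light-obstacle limit

Define the Langevin friction operator

$$H\phi=c_1\rho\sqrt m\int\big[(X\cdot b)\,b\cdot\nabla\phi-(b\cdot\nabla)^2\phi\big]dS,\qquad c_1=\sqrt{8/\pi}.$$

By symmetry its rates are those of Eq. (10), and $D_0=\langle v_x(H-\mathcal A)^{-1}v_x\rangle$.

It suffices to consider $ae_x$, $p_x$, $(\mathbf p\cdot\mathbf w)e_x$, $aw_x$ and $(\mathbf p\cdot\mathbf w)w_x$, multiplied by functions of $|\mathbf w|^2$. We call the Hermite degree $n$ in $\mathbf w$ the level. The operator $H$ preserves levels and is bounded below by a multiple of $n+1$.

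On these functions, $\mathcal A$ rotates the frame attached to $\mathbf e$ and $\mathbf w$ with an angular velocity linear in $\mathbf w$. It therefore changes the level by $\pm1$ and has norm $O(\sqrt{n+1})$ on level $n$. Hence $H^{-1/2}\mathcal AH^{-1/2}$ is bounded and antisymmetric.

Let $g=(H-\mathcal A)^{-1}v_x$. In Eq. (4), replace $\mathcal G$, $\mathcal E(\phi)$ and $\|\psi\|^2$ by $\mathcal A$, $\langle\phi H\phi\rangle$ and $\langle\psi H^{-1}\psi\rangle$. Both bounds then equal $D_0$ at $\phi=g_e$ and $h=g_o$. By the boundedness just shown, polynomial truncations approach this value.

To prove $D_c\to D_0$, it remains to pass to the limit for fixed polynomials. Put $\delta=1/|N|\sim\sqrt m$. Then

$$\phi^-=\delta\tau\,b\cdot\nabla\phi-\delta^2\tau^2(b\cdot\nabla)^2\phi+O(\delta^3).$$

Given $X$, the variable $\tau$ is Gaussian with mean $\delta X\cdot b$ and variance $1-\delta^2|b|^2$. It follows that

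$$\mathcal E(\phi)\to\langle\phi H\phi\rangle,\qquad\mathcal B\phi\to0,\qquad T_F\phi\to\langle\tau^2F\rangle H\phi/c_1 .$$

The last two limits hold for the polynomial coefficients. For $\mathcal B$ we used $\mathrm E[U\phi^-]=b\cdot\nabla\phi+O(m)$ and $\int b\,dS=0$.

The case $F=1$ shows that $T^{-1}$ stays bounded on zero-mean polynomials of bounded degree. By Eq. (A4), such a polynomial has vanishing norm if its coefficients vanish. This disposes of $\mathcal B\phi$ and of the error in $T_F\phi$. Applying Eq. (A4) with general $F$ gives

$$\limsup_{m\to0}\|H\phi\|^2\le\frac{c_1\langle|\tau|F^2\rangle}{\langle\tau^2F\rangle^2}\,\langle\phi H\phi\rangle .$$

The prefactor tends to one as $F\to|\tau|$ in the Gaussian $L^2$ space with weight $|\tau|$, where polynomials are dense. Both sides of Eq. (4) thus give $D_c\to D_0$.

### 2. Reduction to one variable

We evaluate the upper bound at its minimum. Write $\gamma=\gamma_\perp$ and $H=\gamma H_1$. The level-one part of $h$ has the form $h_0$ of Appendix B. With $j=2(k_1+k_2)$,

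$$\mathcal Ah_0=j\left(\tfrac12p_x-ae_x+\psi\right),\qquad \psi=\tfrac12\big[(\mathbf p\cdot\mathbf w)w_x-p_x-ae_x(|\mathbf w|^2-2)\big],$$

and $\psi$ lies in level two. Minimizing over $k_1-k_2$ and over the higher levels of $h$ gives

$$3\gamma D_0=\min_j\left[k(1-j)^2+\tfrac12(2+j)^2+Wj^2\right]=P(W),\qquad P(W)=k+2-\frac{(k-1)^2}{k+\frac12+W}.\tag{C1}$$

Here $W=Z+\eta$, with

$$Z=\frac{\gamma^2\kappa^2}{2\,[(q+1)^{-1}+(q+1/k)^{-1}]},\qquad \eta=3\gamma\langle\psi(\gamma H_1-\mathcal A_2)^{-1}\psi\rangle,$$

and $\mathcal A_2$ is the compression of $\mathcal A$ to levels two and higher.

The spectral theorem for $iH_1^{-1/2}\mathcal A_2H_1^{-1/2}$ gives

$$\eta=\int\frac{\gamma^2}{\gamma^2+\lambda^2}\,d\mu(\lambda),$$

with a positive measure $\mu$ that does not depend on density. The functions $(\mathbf p\cdot\mathbf w)w_x-p_x$ and $ae_x(|\mathbf w|^2-2)$ have mean squares $2$ and $4/3$. Their $H_1$-eigenvalues are $1/d_1=1+2q$ and $1/d_2=2q+1/k$. The total mass of $\mu$ is therefore $\frac32d_1+d_2=\theta_*$.

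### 3. The criterion

Differentiation gives $\gamma\,dW/d\gamma=2(W-\theta)$, where

$$\theta=\int\frac{\gamma^4}{(\gamma^2+\lambda^2)^2}\,d\mu,\qquad 0\le\theta\le\eta\le\theta_* .$$

Thus $dD_0/d\gamma$ has the sign of

$$\Delta(W,\theta)=2(W-\theta)P'(W)-P(W).$$

Put $y=(k+\frac12+\theta)/(k+\frac12+W)$. Then

$$\Delta=[k+2-P(\theta)](3y-2y^2)-(k+2).$$

At fixed $\theta$, the maximum is $[k+2-9P(\theta)]/8$, attained at $y=3/4$. It is positive exactly when $\theta<\Theta(k)$. Since $\theta\ge0$, no increase occurs if $\Theta(k)\le0$.

Conversely, suppose $\Theta(k)>\theta_*$. As $\gamma$ grows, $W$ takes every value above $\theta_*$, including the maximizer of $\Delta(\cdot,\theta_*)$. At that density $\Delta(W,\theta)\ge\Delta(W,\theta_*)>0$.

### 4. The two shapes

*Double cone.* Take the half-length as the unit and put $d=\alpha^{-2}$. Then $k=\alpha^2/2$ and $\kappa^2=\frac1{10}+\frac{3d}{20}$. The normal at height $z>0$ meets the axis at $z-d(1-z)$. The surface average of the square of this distance is $\frac16-\frac d3+\frac{d^2}2$, and it equals $q\kappa^2$.

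For $1\le\alpha\le8.7$ we have $\Theta<0$. For $\alpha\ge9.5$ we have $q>3/2$, so $\theta_*<0.71$, while $\Theta>0.85$.

*Spherocylinder.* Equation (10) gives

$$k=\frac{3\alpha-1}2,\qquad q=\frac{5L^2(L+4\sigma)}{5L^3+20\sigma L^2+45\sigma^2L+32\sigma^3}.$$

For $\alpha\le25$ we have $\Theta<0$. For $\alpha\ge25$ we have $0.996\le q\le1$. If $\alpha\ge31.5$, then $\Theta>1.05$ and $\theta_*<1.01$.

It remains to exclude an increase for $25\le\alpha\le30$. In this range $37\le k\le44.5$, $0.99\le\theta_*\le1$ and $\Theta<0.79$.

If $W\le6$, we use $\Delta(W,\theta)\le\Delta(W,0)$. The inequality $\Delta(W,0)\le0$ is equivalent to

$$W(k^2-11k+1)\le\tfrac92k\left(k+\tfrac12\right)+(k+2)W^2 ,$$

which holds here even without the last term.

If $W>6$, then $Z>5$, and we use the second moment $\mu_2$ of $\mu$. Equation (1) gives

$$\mathcal A_2H_1^{-1}\psi=-\frac{d_1+d_2}{2\kappa}\,(|\mathbf w|^2-4)\big[aw_x+(\mathbf p\cdot\mathbf w)e_x\big].$$

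Since $\langle|\mathbf w|^2(|\mathbf w|^2-4)^2\rangle=16$,

$$\frac{\mu_2}{\gamma^2}=\frac{2(d_1+d_2)^2}{Z}\,\frac{(3q+1)^{-1}+(3q+1/k)^{-1}}{(q+1)^{-1}+(q+1/k)^{-1}}\le\frac{2(0.831)^2}{Z}\,\frac{0.586}{1.473}<\frac{0.55}Z .$$

Jensen's inequality now gives

$$\theta\ge\theta_*\left[1+\frac{\mu_2}{\theta_*\gamma^2}\right]^{-2}>0.80>\Theta .$$

Hence $\Delta<0$ in this case too.

## Appendix D: Proof of Result 3

### 1. Comparison of histories

A history on $[0,t_{\max}]$ consists of the initial state and the times and surface points of the collisions. Call it *consistent* if each contact point in space belongs to the rod only at its own collision time.

The Jacobian from an obstacle position to its collision time and surface point is $U$. A consistent history therefore has Newtonian probability

$$e^{-\rho V}\prod_i\rho U_i\,dS_i\,dt_i ,$$

where $V$ is the volume swept outside the initial rod. Its Markovian probability is the same with $V$ replaced by $\iint\max(U,0)\,dS\,dt$, which is at least $V$.

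The Newtonian law thus dominates the Markovian law on consistent histories. Their total variation distance is at most the Markovian probability of inconsistency. This holds however a singular Newtonian collision is continued.

Describe a side collision by its time, its coordinate $z$ and the azimuth of $\mathbf n$. As $\sigma\to0$ at fixed $\hat\rho$, the densities of histories with only side collisions converge pointwise. Their limit is the probability density of the *needle process*, which has $\kappa^2=L^2/12$ and no caps. By Scheffé's lemma they converge in $L^1$. It is therefore enough to show that almost every needle history is consistent for all small $\sigma$.

### 2. Times near a collision

Let $\mathbf o$ be the contact point at time $t_i$, and let $\mathbf n(t)$ be its normal, carried along with the rod. Every point $\mathbf x$ of the rod satisfies $(\mathbf x-\mathbf R)\cdot\mathbf n(t)\le\sigma$.

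The function $(\mathbf o-\mathbf R)\cdot\mathbf n(t)-\sigma$ vanishes at $t_i$. Its slope is $-U_i$ just before and $+U_i$ just after, and its second derivative is bounded uniformly in $\sigma$. Hence $\mathbf o$ lies outside the rod on a punctured neighborhood of $t_i$ that does not shrink with $\sigma$.

For the remaining times, compactness reduces the problem to one statement. Almost surely, the axis of the needle passes through $\mathbf o$ at no time other than $t_i$. We prove this for later times; earlier times follow by time reversal.

### 3. The needle does not return

The variables $(\mathbf o-\mathbf R,\mathbf e,X)$ form a nine-dimensional manifold. Let $\Sigma$ be the seven-dimensional submanifold on which $\mathbf o$ lies on the axis. Let $\mathcal W$ be the set of states whose free flight meets $\Sigma$. It is a smooth image of $\Sigma\times\mathbb R$, so it has measure zero. Just after the collision, the state has a density on $\Sigma$.

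During the first flight, the axis lies in a moving plane with fixed normal $\mathbf e\times\mathbf w$. This plane contains $\mathbf o$ again only if $\mathbf v\cdot(\mathbf e\times\mathbf w)=0$, which has probability zero.

Next consider the state just after the following collision. It is a real-analytic function of the starting point in $\Sigma$, the flight time $t$, and the collision parameters $(z,\mathbf n)$. These variables have a joint density, and the function extends to their whole connected parameter manifold. If it has rank nine at one point, it has rank nine almost everywhere, and the resulting state has a density.

To find such a point, start from $\mathbf o=\mathbf R$ with $\mathbf v\ne0$ parallel to $\mathbf e\times\mathbf w$, and let the needle turn by $\pi/4$. The flight is transverse to $\Sigma$, so varying the starting point and $t$ spans eight directions along $\mathcal W$.

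Now take $z=0$ and $\mathbf n=\mathbf w/|\mathbf w|$. This reflection leaves the state unchanged. Its derivative in the azimuth is a nonzero multiple of the variation $\delta\mathbf v=\mathbf n$, which the reflection merely reverses. It remains to check that this variation is not tangent to the eight-dimensional sheet.

On that sheet, $\mathbf o-\mathbf R+\mathbf vt=z_0\mathbf e_0$, where $\mathbf e_0$ is the axis a time $t$ earlier. At our point $z_0=0$ and $\mathbf e_0=(\mathbf e-\mathbf n)/\sqrt2$. Tangency would require $\mathbf n$ to lie in the span of $\mathbf v$ and $\mathbf e_0$. This is false because $\mathbf v$, $\mathbf e$ and $\mathbf n$ are mutually orthogonal. The rank is therefore nine.

At fixed parameters, subsequent flights and reflections are diffeomorphisms. The state thus has a density after every later collision, and almost surely avoids $\mathcal W$. This proves consistency.

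### 4. Diffusion coefficient

Since $|\mathbf R(t)-\mathbf R(0)|\le\sqrt5\,t$, dominated convergence shows that the Newtonian $D_c(s)$ tends to that of the needle process. Appendix B applies to that process with $\gamma_a=0$, $\mathcal B=0$ and $\chi=1$. Equations (B1) and (B4), together with the dilute lower bound, give Eq. (12).

## References

1. D. Frenkel and J. F. Maguire, Phys. Rev. Lett. **47**, 1025 (1981); Mol. Phys. **49**, 503 (1983).
2. F. Höfling, E. Frey, and T. Franosch, Phys. Rev. Lett. **101**, 120605 (2008).
3. S. Mandal, C. Kurzthaler, T. Franosch, and H. Löwen, Phys. Rev. Lett. **125**, 138002 (2020).
4. F. Nakai, M. Kröger, T. Ishida, T. Uneyama, Y. Doi, and Y. Masubuchi, Phys. Rev. E **107**, 044604 (2023); arXiv:2301.02394.
5. F. Nakai and H. Katsuragi, *Granular rods fall faster in denser obstacle fields*, arXiv:2609.03473.
6. L. Martinetz, K. Hornberger, and B. A. Stickler, *Gas-induced friction and diffusion of rigid rotors*, arXiv:1802.08302.
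7. A. Fannjiang and G. Papanicolaou, SIAM J. Appl. Math. **54**, 333 (1994).
8. T. Komorowski, C. Landim, and S. Olla, *Fluctuations in Markov Processes* (Springer, 2012).
9. G. Gallavotti, Phys. Rev. **185**, 308 (1969); H. Spohn, Commun. Math. Phys. **60**, 277 (1978).
10. T. Bodineau, I. Gallagher, and L. Saint-Raymond, *Derivation of an Ornstein–Uhlenbeck process for a massive particle in a rarified gas of particles*, arXiv:1710.01610.
11. A. K. Tucker and R. Hernandez, J. Phys. Chem. B **115**, 4412 (2011).
12. M. Li, G. W. Mulholland, and M. R. Zachariah, Phys. Rev. E **89**, 022112 (2014); G. W. Mulholland, C. R. Hagwood, M. Li, and M. R. Zachariah, J. Aerosol Sci. **101**, 65 (2016).
13. K. Fukutani and T. Akimoto, *Breakdown of the overdamped approximation in fluctuating environments*, arXiv:2609.04668.
14. M. Avellaneda and A. J. Majda, Commun. Math. Phys. **138**, 339 (1991).
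15. G. A. Pavliotis, *Asymptotic analysis of the Green–Kubo formula*, arXiv:1002.4103.
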